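# Continuous VASS with zero tests: undecidability starts at three counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almagor, Ghosh, Leys and Pérez proved that reachability in continuous linear path schemes with zero tests is NP-hard. They asked for its exact complexity in fixed dimension, and whether reachability with zero tests is decidable in dimensions 2 and 3. We show that in dimension 3 a single linear path scheme can have a non-recursive reachability set. We also show that in dimension 2 every reachability set is recursive, for arbitrary control graphs. Under Schanuel's conjecture, one algorithm handles all two-dimensional systems. Any such algorithm would decide instances of the four exponentials problem.

## 1. Introduction

A *continuous VASS with zero tests* of dimension d has finitely many states and transitions (p,**v**,q) with **v** ∈ ℚ^d. A step leads from p(**x**) to q(**x**+α**v**) for any rational α ∈ (0,1]. Each state may require some counters to be zero. In the *nonnegative semantics*, counters must also stay nonnegative. All our results hold in both semantics. A *linear path scheme* (LPS) has control structure π₀χ₁\*π₁⋯χₙ\*πₙ, where the πᵢ are paths and the χᵢ are cycles.

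### Previous results

- Blondin and Haase [BH] proved that reachability without zero tests is NP-complete. With zero tests and unrestricted control graphs, they proved it undecidable for d ≥ 4.
- Almagor, Ghosh, Leys and Pérez [AGLP] described the reachability sets of test-free LPS by cones and zonotopes, and placed their reachability problem in P. With zero tests, they proved NP-hardness for LPS with d ≥ 2. They posed the two questions in the abstract.
- For d = 1, reachability with zero tests is in P [BLMOP], and even in AC¹ by recent work of Ajdarów, Balasubramanian and Orlikowski [ABO].

### New results

**Theorem 1.** For every recursively enumerable U ⊆ ℕ there is a three-dimensional LPS with zero tests and integer labels, with states p and q, such that for all u ∈ ℕ,

$$p(1,1,0)\to^* q(3^{-u},3^{-u},0)\iff u\in U.$$

Hence reachability for LPS with zero tests is Σ₁-complete in every fixed dimension d ≥ 3.

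Let LOG be the following problem: given an integer polynomial f and primes p₁,…,p_r, decide whether f(log₂p₁,…,log₂p_r) = 0. Schanuel's conjecture implies that the logarithms of the primes are algebraically independent, and hence that LOG is decidable.

**Theorem 2.** Consider two-dimensional continuous VASS with zero tests and arbitrary control graphs.

(a) For every such VASS and initial configuration, the set of reachable configurations is recursive.

(b) The reachability problem, with the VASS as part of the input, is decidable with an oracle for LOG. In particular, it is decidable under Schanuel's conjecture.

**Theorem 3.** An algorithm for reachability in two-dimensional LPS with zero tests would decide, given distinct primes a,b,c,d, whether log a · log d = log b · log c.

Theorem 1 strengthens the NP-hardness theorem of [AGLP] to undecidability for d ≥ 3. It improves the undecidability theorem of [BH] in both dimension and control structure. Theorem 2(a) shows, unconditionally, that the dimension in Theorem 1 is optimal.

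We do not obtain an unconditional uniform algorithm for d = 2, or its complexity. Theorem 3 identifies an obstacle. The four exponentials conjecture predicts that its equality never holds, but to our knowledge no algorithm is known to decide it.

Quartz, Shevchenko, De Sterck and Liu [QSDL] recently proved that reachability between lines under 2×2 integer matrices is undecidable. This suggests another route to dimension 3 with unrestricted control. It relies on arbitrary products of matrices, which an LPS cannot form, and we do not use it.

### Tools

We use standard facts about linear, Presburger and real arithmetic, Parikh's theorem, and the following results.

- **[BH].** Without zero tests, the reachability relation between two states is effectively definable in the linear theory of ℚ. The unrestricted semantics reduces to the nonnegative one by translating both endpoints by an existentially quantified vector.
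- **MRDP [M].** Every recursively enumerable set is Diophantine.
- **Baker [BW].** Given primes p₁,…,p_r, one can compute C such that every nonzero Λ = Σbᵢ log pᵢ, with integers |bᵢ| ≤ N and N ≥ 2, satisfies |Λ| > N^{−C}.
- **Khinchine's flatness theorem** (see [KL]). For each m there is ω_m such that every convex body in ℝ^m without integer points has width at most ω_m along some nonzero integer vector.

## 2. Three counters

We start from the relation c = a·2^b. Its existential theory with addition is undecidable by a result of Büchi and Senger. Ganardi and Lohrey used this for exponent equations in the group BS(1,2); see [BGZ, Appendix E]. We prove the form we need.

**Lemma 4.** For every recursively enumerable U there are m, an integer matrix A and an integer vector **b** such that u ∈ U if and only if some **n** ∈ ℕ^{3m} satisfies

$$n_1=u,\qquad A\mathbf n=\mathbf b,\qquad n_{3j}=n_{3j-2}\,2^{n_{3j-1}}\quad(1\le j\le m).\tag{1}$$

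*Proof.* For v ≥ 5, we have w = v² if and only if there are P,W,g,j ∈ ℕ with

$$P=2^v,\quad W=2^w,\quad w<P,\quad W-1=g(P-1),\quad g=v+j(P-1).$$

Indeed, the fourth condition says that w = vi and g = 1+P+⋯+P^{i−1} for some i. Then g ≡ i modulo P−1. Since i,v < P−1, the last condition forces i = v. Conversely, i = v gives a solution because v² < 2^v.

The products gP and jP have the form a·2^b. So squaring is existentially expressible by linear equations and the relation c = a·2^b, using u² = (u+5)²−10u−25. Multiplication follows from 2uv = (u+v)²−u²−v², and MRDP applies.

Finally, give each exponential constraint its own triple of variables, linked to the others by linear equations. Make each remaining variable, including u, the first entry of a new triple. ∎

*Proof of Theorem 1.* Call the counters x,y,z. The following gadgets start and end with z = 0. They extend the multiplier gadget of [AGLP]. Brackets show the tests made after each transition, and a,b are positive integers.

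| Operation | First transition | Second transition |
|---|---|---|
| x := x ± y | (±1,−1,1) [y=0] | (0,1,−1) [z=0] |
| x := (a/b)x | (−b,0,1) [x=0] | (a,0,−1) [z=0] |
| y := (a/b)y | (0,−b,1) [y=0] | (0,a,−1) [z=0] |
| assert x = y | (−1,−1,1) [x=y=0] | (1,1,−1) [z=0] |

The tests force both coefficients, so every execution has the stated effect. Conversely, if 0 < x,y ≤ 1 and the result is positive (or the assertion is true), the gadget can be executed with nonnegative counters. Write scale(λ) for multiplying both x and y by λ.

Choose a distinct prime p_l > 3 for each row l of A. Put

$$\lambda_0=2^{-N}\prod_l p_l^{-b_l},\qquad \lambda_1=\tfrac13\,2^{-N}\prod_l p_l^{A_{l1}},\qquad \lambda_i=2^{-N}\prod_l p_l^{A_{li}}\quad(i\ge2),$$

with N so large that all λᵢ ≤ 1/2. Consider this program, where each loop is repeated any number of times.

```
scale(λ_0)
for j = 1,…,m (unrolled):
    loop { scale(λ_{3j-2});  x := x+y }
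    loop { scale(λ_{3j-1});  x := 2x;  x := x-y }
    loop { scale(λ_{3j});    x := x-y }
    assert x = y
loop { scale(2) }
```

Joining consecutive loops by zero-labelled transitions gives an LPS. Start it at (1,1,0), and let n₁,…,n_{3m},f be the iteration counts.

The three loops of a block act on ρ = x/y−1 by ρ+1, 2ρ and ρ−1, respectively. Each block starts with ρ = 0. So its assertion holds exactly when n_{3j} = n_{3j−2}2^{n_{3j−1}}. At the end,

$$x=y=2^{\,f-N(1+\sum n_i)}\;3^{-n_1}\prod_l p_l^{(A\mathbf n-\mathbf b)_l}.$$

By unique factorisation, reaching x = y = 3^{−u} implies (1).

Conversely, take a solution of (1) and set f = N(1+Σnᵢ). Then ρ ≥ 0 after every iteration, so x and y stay positive. An iteration inside a block first at least halves max(x,y) and then at most doubles it. The last loop increases the values to 3^{−u} ≤ 1. Thus all values stay in (0,1], and every gadget can be executed.

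Reachability is clearly recursively enumerable, so Σ₁-completeness follows. ∎

## 3. From two counters to one register

### Register systems

A *register system* is a finite directed multigraph with state set Q. Each edge carries a relation between the old value x > 0 and the new value y > 0 of a real register. The *ratio* of a step or run is its last value divided by its first. All finite parameters are rational, and there are two kinds of edges.

A **rigid** edge has the relation y = kx, x < B, where k > 0 and 0 < B ≤ ∞. Its *slope* is k and its *guard* is x < B.

A **flexible** edge has the relation ax < y < bx, φ(x,y) ≺ 1. Here 0 ≤ a < b ≤ ∞, φ is a linear form, and ≺ is < or ≤. It must have one of four types.

- *Bounded:* the relation is a bounded set.
- *Wide:* φ = 0 and 0 < a < b < ∞. Its slopes are all numbers in (a,b).
- *Upper strip:* φ = c(y−ax) with a,c > 0. Its slope is a.
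- *Lower strip:* φ = c(bx−y) with b < ∞ and c > 0. Its slope is b.

Paths may repeat edges. A path is *flexible* if it contains a flexible edge, and *rigid* otherwise. Slopes multiply along paths.

Wide edges, strips and rigid edges with B = ∞ are called **free**. For large x, a free non-wide edge e of slope k_e is given exactly by

$$y-k_ex\in J_e.\tag{2}$$

Here J_e is {0} for a rigid edge, (0,1/c) or (0,1/c] for an upper strip, and the negative of such an interval for a lower strip.

The class of register systems is closed under reversing time. "Dually" always refers to this symmetry. We use three elementary facts.

**(F1)** Multiplying all values of a run by λ ∈ (0,1] gives a run. Any path, with any fixed admissible step ratios, can be run from all sufficiently small values.

**(F2)** The runs along a fixed path form a convex set defined by rational linear constraints. In particular, a real run between rational values can be replaced by a rational run.

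**(F3)** The values reached from a given value along a flexible path form the empty set or a nondegenerate interval. To see this, perturb the last flexible step and use that all later guards are strict. The dual statement also holds.

### The reduction

**Lemma 5.** Reachability in dimension 2 reduces to finitely many reachability questions in a register system.

*Proof.* Assume that the given configurations p(**s**) and q(**t**) are distinct and satisfy their tests. We use states (r,**w**), in which the register value x represents r(x**w**). There is a fresh source state (p,**s**) and a fresh target state (q,**t**), both taken with value 1. The other states are the pairs in which r has a zero test and **w** ∈ {(0,0),(±1,0),(0,±1)} is a legal counter value at r. The source state gets no incoming edges, and the target state no outgoing edges.

For two states, let R ⊆ ℚ²_{>0} express reachability with no zero test strictly in between. By [BH], R is effectively a Boolean combination of linear constraints. It is closed under multiplication by rational λ ∈ (0,1], since all configurations and coefficients of a run can be scaled.

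Cut the quadrant along finitely many rational rays, including the diagonal. Choose them so that, in each open sector, every line defining R either misses the sector or crosses each of its rays, and no two distinct lines meet. By closure under scaling:

- On each cutting ray, R is empty or a rigid relation, possibly with a non-strict guard.
- In each sector, R is empty or given by φ ≺ 1, where φ is zero or positive on the sector.

If φ is positive on both boundary rays, the piece is bounded. Only two kinds of pieces are missing from our list of types.

- If a = 0 and φ is a multiple of y, replace the piece by one or more wide steps with slopes (1/2,1), followed by a rigid step of slope b enforcing φ ≺ 1.
- If b = ∞ and φ is a multiple of x, use the dual replacement.

Both replacements use fresh states.

Finally, a guard x ≤ B differs from x < B by one step, which we call *tight*. There are finitely many tight steps. Cut runs at these steps. It then suffices to decide reachability with strict guards, from the source or the end of a tight step, to the target or the start of a tight step. ∎

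Fix a register system, a source configuration with rational value s, and a target configuration with rational value t. Sections 4–6 give three sufficient conditions for reachability, of which only the first needs the oracle. Section 7 decides reachability when all three fail.

## 4. Rigid runs

The next lemma adapts the familiar rearrangement of cycles in one-counter automata.

**Lemma 6.** If all edges are rigid, reachability between two states is effectively a finite union of relations

$$\exists\,\mathbf n\in\mathbb Z_{>0}^m:\quad y=x\mu_0(\mathbf n)\ \wedge\ \bigwedge_{j\ge1} x\mu_j(\mathbf n)<1.\tag{3}$$

Each μ_j is a constant times a product of terms kᵢ^{nᵢ}, where the kᵢ are slopes of simple cycles. The constants are products of integer powers of slopes and guard bounds.

*Proof.* The *load* of a step from x with guard bound B is x/B. A run is valid when all loads are below 1. Mark the first and last occurrence of each edge in a run.

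Suppose some consecutive steps, neither marked nor previously moved, form a simple cycle of slope k. Let e be its edge of largest load.

If k ≤ 1, rotate the cycle to start with e, and move it to just before the marked first occurrence of e. Its largest load is now on its first step, and equals the former load of the marked step. The values between the new and old positions are multiplied by k. So the run stays valid.

If k > 1, dually, rotate the cycle to end with e and move it to just after the marked last occurrence of e.

Repeat while possible. What remains is a path of bounded length, with blocks of moved cycles next to its marked steps. Within a block, the cycles can be permuted, because the largest load remains that of the block's first step (or, dually, its last). So the path can be put in one of finitely many forms π₀χ₁^{n₁}⋯χ_m^{n_m}π_m. In each power, guards need checking only in the first and last iterations. This gives (3). ∎

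Our first sufficient condition is the following.

> **(R)** Some path of rigid edges and strips, containing either no strip or strips of both kinds, carries a run from source to target when every strip e is replaced by y = k_e x.

**Lemma 7.** Condition (R) implies reachability. It is decidable using LOG only for 2 and the primes occurring in s, in the slopes of rigid edges and strips, and in the guard bounds.

*Proof.* If both kinds of strips occur, give each strip step a small offset of the appropriate sign, so that their contributions to the final value cancel. Guards are strict, so this gives a run.

To decide (R), record in the state which kinds of strips have occurred, and apply Lemma 6 with x = s and y = t. By unique factorisation, the equation in (3) is a linear Diophantine system in **n**. This is the only place where t occurs. Parametrise its integer solutions and take base-2 logarithms in the inequalities.

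We must now decide whether an *open* polyhedron P contains an integer point. Its coefficients lie in the field generated by the numbers log₂p, for the stated primes p. The oracle and numerical approximation decide signs in this field, so Fourier–Motzkin elimination is effective.

The cases of dimension zero and of empty P are immediate. Otherwise, search in parallel for an integer point of P and for a nonzero integer vector **w** such that **w**·**z** is bounded on P. If such a **w** is found, recurse on the finitely many slices **w**·**z** = j with j ∈ ℤ. After parametrising its lattice, each slice is an open polyhedron of smaller dimension.

One of the searches succeeds. If P has no integer point, exhaust it by an increasing sequence of convex bodies. By flatness, each has width at most ω_m along some nonzero integer vector. Only finitely many integer vectors have this property for the first body, so one vector works for all of them. ∎

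## 5. Three phases

Assume from now on that (R) fails. Then every run from source to target is flexible. By adding a bit to the states, we may assume that every *path* from the source state to the target state is flexible. By trying all subsets of edges, we may also assume that one such path uses every edge and state.

Let m_q be the infimum of the values at q reachable from the source. Dually, let m′_q be the infimum of the values at q from which the target is reachable. A *lasso* is a run from the source with at most |Q| steps that ends with a cycle of ratio below 1.

**Lemma 8.** In any register system, m_q ∈ ℚ ∪ {∞} is computable. If m_q = 0, then either all sufficiently small values at q are reachable, or there is a path to q from the last state of a lasso.

*Proof.* Lassos can be found by linear programming. If there is a path to q from the end of a lasso, then m_q = 0 by (F1).

Otherwise, consider a run to q with at least |Q| steps. Its first cycle has ratio at least 1. Delete this cycle and scale down the rest of the run. Repeating this shows that m_q is the infimum over the finitely many simple paths. Each of them yields a computable interval. ∎

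We discard the edge subset if some m_q or m′_q is infinite. The edge set of an actual run is never discarded. Define the *phases*

$$Q_1=\{q:m_q>0\},\qquad Q_2=\{q:m_q=m'_q=0\},\qquad Q_3=\{q:m_q=0<m'_q\}.$$

By (F1), m_q = 0 passes to successors and m′_q = 0 passes to predecessors. So paths visit the phases in this order.

Change units by dividing the register by m_q at q ∈ Q₁ and by m′_q at q ∈ Q₃. This preserves the edge types and condition (R).

Suppose (p,x) is reachable and (p,x) → (q,y) is a step inside Q₁. For every reachable value x′ ≤ x at p, the value yx′/x is reachable at q, so it is at least 1. Letting x′ approach its infimum 1 gives y ≥ x. Free edges can be taken from any value, with ratio arbitrarily near any of their slopes. Together with the dual argument, this proves:

> **(M)** Every run from source to target is nondecreasing in Q₁ and nonincreasing in Q₃, with values at least 1 in both. Free edges have slopes ≥ 1 inside Q₁ and slopes ≤ 1 inside Q₃. Lower strips inside Q₁ have slope > 1, and dually.

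Call two positive numbers *independent* if their logarithms are linearly independent over ℚ. Call a set *commensurable* if no two of its elements are independent. A finite commensurable set of rationals lies in κ^ℤ for some rational κ > 1. If r < 1 < r′ are independent, then {rⁱr′ʲ : i,j ∈ ℕ} is dense in (0,∞), by Kronecker's theorem.

**Lemma 9.** If Q₂ contains a flexible cycle, or two rigid simple cycles with independent slopes, then the target is reachable.

*Proof.* Let p and q be the first and last states in Q₂ on a path using all edges. If all small values at p are reachable, we are done because m′_p = 0. The dual case at q is the same.

Otherwise, Lemma 8 and its dual give:

- a run α from the source, followed by a cycle γ of ratio r < 1;
- a cycle γ′ of ratio r′ > 1, followed by a run ω to the target;
- a path μ from γ to γ′ that passes through p, q and all edges inside Q₂.

Both cycles lie in Q₂. Choose nonempty compact intervals X, I, Y of positive numbers as follows. Every value in X is reached by α and allows γ with ratio r. Dually, every value in Y can end γ′ with ratio r′ and leads to the target along ω. Every element of I is a ratio of μ.

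One of the three intervals can be chosen nondegenerate. If μ is flexible, take I. Otherwise γ and γ′ are rigid, with strict guards, and α or ω is flexible, so (F3) applies.

By hypothesis, some simple cycle γ″ in Q₂ has a ratio r″ independent of r. Insert l copies of γ″ into μ to get μ_l. By (F1) and (F2), there is i₀(l) such that αγⁱμ_lγ′ʲω carries a run from source to target whenever i ≥ i₀(l) and

$$r^i\,r''^{\,l}\,r'^{\,j}\in Y/(X\cdot I).$$

The set on the right has nonempty interior. The numbers on the left, with i ≥ i₀(l), are dense. If r and r′ are independent, l = 0 suffices. Otherwise, for every l the numbers rⁱr′ʲ fill the same nontrivial cyclic group, and r″ is independent of its generator. ∎

We may therefore assume that **all cycles in Q₂ are rigid and have commensurable slopes.**

## 6. Large values

Consider a simple cycle of free non-wide edges that has slope 1 and contains an upper strip. By (2), it takes every large x to every point of (x,x+c), for a fixed c > 0. By iteration and (F1), it takes every x to every y > x. We may therefore add a wide loop with slopes (1,2) at each of its states without changing reachability. Add all these loops, and dually add loops with slopes (1/2,1) for lower strips. None is added in Q₂.

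Compute rationals K > max(2,s,t), L > 1 and ε > 0 with the following properties, both in the system and in its reversal.

- Every step involving a value above K uses a free edge and has ratio in [1/L,L].
- Description (2) is exact for x > K. Such a step has ratio at least 1+ε if k_e > 1, and at most 1/(1+ε) if k_e < 1.

These properties persist when K is increased.

For a path η of free edges, consider the strongly connected components of the graph of free edges that η visits. Let Cyc(η) be the set of simple cycles in these components. Call η **dense** if the slopes of these cycles include independent numbers r < 1 < r′. Call η **wide** if η or a cycle in Cyc(η) contains a wide edge.

If η is not dense, then

$$\text{the slopes of Cyc}(\eta)\text{ are all}\ge1,\text{ or all}\le1,\text{ or commensurable.}\tag{4}$$

Our last sufficient condition is the following.

> **(D)** There are a dense path η from a state p to a state q, a run α from the source to p, and a run ω from q to the target, such that η is wide or one of α, ω is flexible.

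The values at p and q are not required to be related.

**Lemma 10.** Condition (D) is decidable and implies reachability.

*Proof.* Erasing cycles from η preserves density and wideness, so η may be taken simple. The existence of suitable α and ω is decided by Lemma 8 and its dual, with a bit recording flexibility.

Suppose (D) holds. Let α end with value x and let ω start with value y. Add closed detours to η so that it meets the two cycles witnessing density and, if η is wide, uses a wide edge. Inserting copies of the two cycles gives free paths from p to q whose slopes are dense in (0,∞).

A free path of slope σ takes x arbitrarily close to σx. If ω is flexible, we can therefore hit the interval given by (F3). The case of flexible α is dual.

If η is wide, one of our paths has an open interval of slopes containing y/x. By convexity, it takes x to y. ∎

Assume from now on that (D) fails. A *K-excursion* of a run from source to target is a maximal segment whose values all exceed K. It follows a free path, and its first and last values are at most LK.

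An excursion is *outer* if it meets Q₁ ∪ Q₃. By (M), at most one excursion meets Q₁, and it contains the last configuration in Q₁. The dual statement holds for Q₃.

**Lemma 11.** One can compute K′ ≥ K such that no run from source to target has a dense K′-excursion.

*Proof.* Suppose a run has a dense K′-excursion. The K-excursion η containing it is also dense. Since (D) fails, η is not wide, and all flexible steps of the run lie in the K′-excursion. So these steps are strips, and there is at least one.

Let e be a strip step with the smallest starting value h. Then h > K′. We bound h from above. Throughout, C denotes computable constants independent of the run and of K′.

*The strips cause little drift.* Consider two consecutive uses of one strip inside Q₁. The closed path from the start of the first use to the start of the second contains a simple cycle through that strip. This cycle does not have slope 1, since an added loop would then make η wide. So it has an edge of slope above 1. By (M), the starting values of successive uses grow by a factor of at least 1+ε.

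Dually, they shrink geometrically in Q₃. Every other strip lies on no cycle and is used at most once.

At a strip step from x, the logarithms of the ratio and of the slope differ by at most C/x. Summing geometric series, every segment of the run satisfies

$$|\log(\text{ratio})-\log(\text{slope})|\le C/h.\tag{5}$$

*The slope has small prime exponents.* Cut the run at both ends of e and of each outer K-excursion. Also cut at the last configuration in Q₁ and the first in Q₃, if they lie in no excursion. This gives a bounded number of segments. Their endpoint values are s, t, or lie in [1,Lh]. By (5), the slope σ of each segment satisfies |log σ| ≤ C log h.

A segment other than e that lies in an excursion is not dense, because e lies before or after it and (D) fails. Each of the remaining segments has all its cycles in one phase.

Decompose each segment into a simple path and simple cycles. By (4), (M) and the assumption on Q₂, the slopes of these cycles are all ≥ 1, or all ≤ 1, or commensurable.

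- In the first two cases, at most C log h of the cycles have slope different from 1.
- In the third case, their product is κⁿ with |n| ≤ C log h, where κ comes from a computable finite set.

So the slope M of the whole run is a product of primes from a fixed finite set, with exponents of absolute value at most C log h.

*Baker's theorem applies.* Suppose Ms = t. Then the nonzero offsets of the strips cancel, so both kinds of strips occur. Setting all offsets to zero changes values only inside η, where there are no guards. This gives (R), a contradiction.

Thus Λ = log(Ms/t) is nonzero. Baker's theorem and (5) give

$$(C\log h)^{-C}<|\Lambda|\le C/h.$$

This bounds h effectively. Take K′ above the bound. ∎

Replace K by K′. From now on, **no excursion is dense.**

## 7. The remaining runs

We show that the remaining runs can be described using powers of a single rational κ > 1. Call a relation *κ-definable* if it has the form

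$$\exists\,\mathbf n\in S:\ \psi(x,y,\kappa^{n_1},\dots,\kappa^{n_m}),$$

where S ⊆ ℤ^m is Presburger-definable and ψ is a first-order formula over the real field with rational coefficients. These relations are effectively closed under finite union and composition.

The next lemma is a standard gap argument, in the spirit of Semenov and van den Dries.

**Lemma 12.** Membership of a rational pair in a κ-definable relation is decidable.

*Proof.* Substitute the pair and eliminate the real quantifiers. This leaves sign conditions on sums Σc_jκ^{ℓ_j(**n**)}, with nonzero rational c_j and integer linear forms ℓ_j.

Each sign condition is effectively Presburger-definable, by induction on the number of terms. Compute D such that a term determines the sign whenever its exponent exceeds all others by more than D. If no exponent does, two exponents differ by at most D. For each possible pair and difference, merge the two terms. ∎

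**Lemma 13.** For rational H > 1, reachability between two states by nondecreasing runs with values in [1,H] is effectively definable in linear real arithmetic. The same holds for nonincreasing runs.

*Proof.* Consider the lines, other than the diagonal, that occur in the edge relations. Partition [1,H] into finitely many rational points and open intervals with the following property: each interval T has an endpoint z such that every one of these lines meeting T×T passes through (z,z).

To construct the partition, first take small intervals on both sides of each point where a line crosses the diagonal. The rest of the diagonal segment has positive distance from all the lines, so a fine subdivision suffices there.

A nondecreasing run visits each cell in one contiguous segment. So it suffices to define reachability within one cell. For a point this is graph reachability.

In an interval T, split each edge into its parts y = x and y > x. The first part is empty or the identity on T. For the second, put θ = |y−z|/|x−z|. The only constraint that can be nonconstant on x < y is φ ≺ 1 with φ(z,z) = 1. It is a linear condition on θ. At θ = 1 it fails if T is to the right of z, and holds strictly if T is to the left.

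The quantities θ multiply along a run, and monotonicity keeps the intermediate values in T. There are two cases.

- *T is to the right of z.* Each nonempty increasing part allows an unbounded interval of θ inside (1,∞). Deleting cycles, while keeping one increasing step, only enlarges the product of these intervals. So paths of length at most 2|Q| suffice.
- *T is to the left of z.* Each nonempty increasing part allows a subinterval of (0,1) with right endpoint 1. If a path between the two states has such a part on a cycle, then every θ ∈ (0,1) is achievable. Otherwise simple paths suffice.

In both cases, whether θ = 1 is achievable is a graph reachability question. Nonincreasing runs are dual. ∎

A *κ-strip component* in Q₁ is a strongly connected set E of free non-wide edges inside Q₁ such that:

- E contains a strip;
- all simple cycles of E have slopes in κ^ℤ;
- every simple cycle of E through a strip has slope above 1.

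Such components in Q₃ are defined dually. The next proof is a turnpike argument, as in discounted dynamic programming.

**Lemma 14.** Reachability between two states of a κ-strip component, by runs in that component with values above K, is effectively κ-definable.

*Proof.* By duality, consider a component in Q₁ and states p,q. By (M) and the choice of K, steps (2) from values above K never decrease the value.

For a path π = e₁⋯eₙ, let Mᵢ be the slope of its first i edges, and put M_π = Mₙ. For x > K, the relation of π is

$$y=M_\pi(x+\delta),\qquad \delta\in J_\pi:=\sum_i J_{e_i}/M_i.$$

The interval J_π has 0 in its closure. Put c_e = sup J_e ≥ 0 and Δ(π) = sup J_π = Σc_{eᵢ}/Mᵢ. We use three observations.

1. Whether 0 ∈ J_π, and whether Δ(π) ∈ J_π, depend only on the set of edges of π.
2. The slopes of the paths with given endpoints and a given edge set form a set {cκⁿ : n ∈ S}, with S effectively Presburger-definable, by Parikh's theorem.
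3. Cycles of slope 1 are rigid, and deleting them changes neither M_π nor J_π. Paths without such cycles and with bounded slope have computably bounded length.

The first two observations settle the case δ = 0. We treat δ > 0. The case δ < 0 is identical, with −J_e in place of J_e.

It suffices to consider *optimal* paths, which maximise Δ among the paths from p to q with the same slope. The maximum exists by observation 3.

Let V(r) be the supremum of Δ over paths starting at r. It is finite, because the slope grows by a fixed factor between two uses of a strip. The vector V is the least nonnegative solution of the inequalities

$$\operatorname{loss}(e):=V(r)-\frac{c_e+V(r')}{k_e}\ \ge 0\qquad(e:r\to r').$$

So V is rational and computable by linear programming. For a path from p to q, telescoping gives

$$\Delta(\pi)=V(p)-\frac{V(q)}{M_\pi}-\sum_i\frac{\operatorname{loss}(e_i)}{M_{i-1}}.\tag{6}$$

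Let Γ be the nontrivial cyclic group generated by the cycle slopes. The slopes of the paths between two given states lie in one coset of Γ. All elements of that coset that are at least some computable C₀ occur: take a path through all states and insert simple cycles.

Let π be optimal with slope M ≥ C₀. We build a competitor. Take a path from p with Δ ≥ V(p)−1/M, and extend it until its slope exceeds M/C₀. Keep its longest prefix of slope at most M/C₀. That prefix has slope above M/(C₀L), so truncation reduces Δ by at most C₀L·max V/M. By the choice of C₀, the prefix extends to a path to q of slope exactly M, and extension does not reduce Δ. Hence

$$\Delta(\pi)\ge V(p)-C_1/M$$

for a computable C₁.

By (6), every edge eᵢ of π with positive loss now satisfies M/M_{i−1} ≤ C₁/loss(eᵢ). So, after deleting cycles of slope 1, we have π = π₀π₁, where π₀ uses only edges of zero loss and π₁ belongs to a computable finite set. The same holds when M < C₀, with π₀ empty.

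If π₀ ends at r, then

$$\Delta(\pi_0\pi_1)=V(p)-\frac{V(r)-\Delta(\pi_1)}{M_{\pi_0}}.$$

By observations 1 and 2, the union of the relations of all such paths, restricted to δ > 0, is effectively κ-definable. ∎

Put H = L^{|Q|+1}K. Let R_κ be the relation on configurations that is the union of the identity and:

- single steps;
- monotone runs with values in [1,H];
- runs in sets of rigid edges whose simple cycles have slopes in κ^ℤ;
- runs above K in κ-strip components.

It is contained in the reachability relation. By Lemmas 6, 13 and 14, it is effectively κ-definable for each pair of states.

For each commensurable set of slopes of simple cycles made of rigid edges and strips, choose a rational κ > 1 such that κ^ℤ contains the set. This gives a computable finite list of bases.

**Lemma 15.** Every run from source to target is a composition of at most 2|Q|+3 pieces from R_κ, for a single κ in the list.

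*Proof.* Call an excursion *tall* if it contains a value above H. We first show that, for a tall excursion η, the set Cyc(η) has slopes on both sides of 1.

The ascent of η has ratio above L^{|Q|}. Decompose it into a simple path and simple cycles. For one of these cycles, the product of the step ratios exceeds 1. By (M), this cycle is not in Q₃. If it is in Q₂, it is rigid, so its slope exceeds 1. If it is in Q₁, either it has a slope above 1, or it is a non-wide cycle of slope 1 containing an upper strip. In the latter case an added loop in Cyc(η) has slopes above 1. Dually, the descent gives a slope below 1.

Since η is not dense, (4) shows that the slopes of Cyc(η) are commensurable. In particular, none of these cycles contains a wide edge. Because of the added loops, none of those with slope 1 contains a strip.

Let the *core* consist of the configurations in Q₂ and those in tall outer excursions. It is a contiguous segment, possibly empty. The run before it and the run after it are monotone, with values in [1,H].

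We claim that all simple cycles formed by edges of the core have commensurable slopes. This holds within Q₂ and within each tall excursion. If one tall excursion meets both Q₁ and Q₃, it is the whole core. If a tall excursion η meets Q₁ but not Q₃, then the cycle of slope below 1 in Cyc(η) lies in Q₂. That cycle links the slopes of Cyc(η) to those of Q₂. The case of Q₃ is dual. This proves the claim, and we choose κ accordingly.

The edges of the core form at most |Q| strongly connected components, traversed in order and joined by single steps. Each is rigid, or is a κ-strip component traversed above K. Adding the two monotone parts and their connecting steps gives at most 2|Q|+3 pieces. ∎

## 8. Proofs of Theorems 2 and 3

*Proof of Theorem 2(b).* Apply Lemma 5. For each resulting question, first test (R). If it fails, go through the edge subsets of Section 5. For each subset, test the hypothesis of Lemma 9 and then (D). If both fail, use Lemma 12 to test the compositions in Lemma 15.

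Every positive test implies reachability. Conversely, if a run exists, then (R) holds or some test succeeds for the edge set of that run. Only (R) uses the oracle. ∎

*Proof of Theorem 2(a).* Fix the VASS and the initial configuration. In Lemma 5, only the edges made from relations into the target state depend on the target. Call these edges *final*.

On a path without wide edges, a final edge can only be last. For the same reason, no nonempty such path starts at the end of a final tight step. So in every nontrivial instance of (R), the value s comes from a fixed finite set.

In such an instance, try each possible last edge. Its starting value is determined by t, so its guard can be checked directly. The rest of the path uses no final edges. By the proof of Lemma 7, LOG is then needed only for a fixed finite set of primes p₁,…,p_r.

The rational polynomials vanishing at (log₂p₁,…,log₂p_r) form an ideal, which is finitely generated by Hilbert's basis theorem. Membership in a finitely generated ideal is decidable. An algorithm containing a finite list of generators therefore answers all the oracle queries, so the reachability set is recursive. The argument shows that this algorithm exists; it does not compute the generators from the VASS. ∎

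*Proof of Theorem 3.* For positive integers u and v, the transitions (−v,1) [x=0] and (u,−1) [y=0] multiply x by u/v. They can be executed exactly when 0 < x ≤ v. With u = v = 1, they assert x ≤ 1. Consider the LPS

$$(\times\tfrac1b)^+\,(\times a)^*\,[x\le1]\,(\times\tfrac1{ac})^*\,(\times bd)^*\,[x\le1]\,(\times\tfrac1d)^*\,(\times c)^*,$$

with source and target counter values (1,0).

By unique factorisation, the six iteration counts must be n,m,m,n,n,m with n ≥ 1. The assertions then say a^m ≤ bⁿ and dⁿ ≤ c^m. Conversely, these inequalities keep x ≤ 1 between gadgets, so they give a run.

The target is therefore reachable exactly when some rational m/n satisfies

$$\frac{\log d}{\log c}\le\frac mn\le\frac{\log b}{\log a}.$$

Both bounds are irrational, so this is equivalent to log a · log d < log b · log c. A second query decides the reverse inequality, and the two answers together decide equality. ∎

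## References

- **[ABO]** M. Ajdarów, A. R. Balasubramanian, Ł. Orlikowski. Reachability in fixed-dimensional continuous VASS. CONCUR 2026; arXiv:2606.30042.
- **[AGLP]** S. Almagor, A. Ghosh, T. Leys, G. A. Pérez. The geometry of reachability in continuous vector addition systems with states. MFCS 2023; arXiv:2210.00785.
- **[BGZ]** P. Bergsträßer, M. Ganardi, G. Zetzsche. A characterization of wreath products where knapsack is decidable. arXiv:2101.06132.
- **[BH]** M. Blondin, C. Haase. Logics for continuous reachability in Petri nets and vector addition systems with states. LICS 2017.
- **[BLMOP]** M. Blondin, T. Leys, F. Mazowiecki, P. Offtermatt, G. A. Pérez. Continuous one-counter automata. LICS 2021.
- **[BW]** A. Baker, G. Wüstholz. Logarithmic forms and group varieties. J. reine angew. Math. 442 (1993), 19–62.
- **[KL]** R. Kannan, L. Lovász. Covering minima and lattice-point-free convex bodies. Ann. of Math. 128 (1988), 577–602.
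- **[M]** Yu. Matiyasevich. *Hilbert's Tenth Problem.* MIT Press, 1993.
- **[QSDL]** T. Quartz, I. O. Shevchenko, H. De Sterck, J. Liu. Mortality is undecidable for 2×2 integer matrices. arXiv:2611.06562.
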